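# The number of optimal dividend bands in the Cramér–Lundberg model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber proved in 1969 that de Finetti's dividend problem in the Cramér–Lundberg model is solved by a band strategy. We settle whether finitely many bands suffice. They do not: we give an explicit example with infinitely many, and we show that every band structure is optimal for some smooth decreasing claim density. However, for every claim law the number of bands is finite for almost every discount rate, and its average obeys a distribution-free bound of sharp order. For finite mixtures of phase-type, Gamma, Weibull and Lomax laws it is finite for all parameters.

## 1. Introduction

### 1.1 The problem

An insurer with initial capital $x\ge0$ receives premiums at rate $c>0$. Claims arrive as a Poisson process of rate $\lambda>0$. Their sizes are independent copies of a variable $Y>0$ with law $G$ and tail $S(x)=\mathbb P(Y>x)$.

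Cumulative dividends $D_t$ are adapted, nondecreasing and right-continuous, with $D_{0-}=0$. A claim is settled before any simultaneous dividend, and dividends may not make the surplus negative. Payments stop when a claim makes the surplus strictly negative. For a discount rate $q>0$, the value function is
$$V(x)=\sup_D\ \mathbb E_x\int_{[0,\infty)}e^{-qt}\,dD_t .$$

A *gap* of a compact set $A$ is a bounded component $(b,b')$ of $\mathbb R\setminus A$. A *band structure* consists of a nonempty compact set $A\subset[0,\infty)$ of barriers and a *split point* $a\in[b,b']$ for each gap. The gap is *proper* if $b<a<b'$. The waiting set $C$ is the union of $[0,\min A)$ and all the intervals $(a,b')$.

The corresponding strategy $(A,C)$ pays nothing on $C$ and pays out the premium on $A$. Elsewhere it pays a lump sum down to the nearest lower barrier. Its number of bands is $\#A$.

Let $N\in\{1,2,\dots,\infty\}$ be the least number of bands of a band strategy that is optimal for every initial capital. **Is $N$ always finite, and how large can it be?**

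### 1.2 Previous results

Gerber [9] proved that an optimal band strategy exists; see also [3, 14].

One band suffices if the claim density is completely monotone (Loeffen [11]) or log-convex (Kyprianou, Rivero and Song [10]), or more generally if $S$ is log-convex (Loeffen and Renaud [12]). Miao [13] showed that, among laws with continuous nondecreasing hazard rate, only the exponential laws have $N=1$ for all parameters.

Azcue and Muler [3] found the first two-band example, and Berdel [5] studied phase-type claims. The largest number of bands I know to have been reported is four, found numerically for an Erlang mixture by Albrecher and Garcia Flores [1].

Infinitely many bands are known to occur in two different problems: for diffusions with state-dependent coefficients [15], and for compound Poisson models with a ceiling on the dividend rate [4]. For unrestricted payments, Avram, Palmowski and Pistorius [2] leave the construction of such an example open.

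In the other direction, I know of no finiteness theorem for general claim laws, or even for general phase-type laws. The algorithms discussed in [1] rely on finiteness, and the authors note that with these algorithms "it is not possible to determine beforehand whether a finite band strategy is optimal or not".

### 1.3 New results

The first result is a converse to Gerber's theorem.

**Theorem 1 (every band structure occurs).** Let $c,\lambda,q>0$, and let $(A,C)$ be any band structure with
$$\max A<\frac{c}{\lambda+q}\log\Big(1+\frac\lambda q\Big).$$
Then $(A,C)$ is optimal for some claim law that has $\lambda\mathbb EY<c$, a positive strictly decreasing $C^\infty$ density, and a strictly increasing hazard rate. For this law, every optimal band structure $(A',C')$ has $A'\subset A$, and $C'\setminus A=C$ up to a null set. If infinitely many gaps of $A$ are proper, then $N=\infty$.

The condition on $\max A$ holds for all small $q$. The set $A$ may be, for example, a Cantor set. Section 4.2 gives a separate, fully explicit example with $N=\infty$.

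**Theorem 2 (finiteness for almost every discount rate).** For every claim law and all $c,\lambda,q_0>0$,
$$\frac1{q_0}\int_{q_0}^{2q_0}N(q)\,dq\le 1+\frac{8\lambda}{q_0}.$$
In particular, $N(q)<\infty$ for Lebesgue-almost every $q>0$.

No density, moment or net-profit assumption is made. The integral is read as an upper integral; the proof constructs a Borel majorant of $N$.

**Theorem 3 (the order is sharp).** If $q_0\le10^{-8}\lambda$, there are a geometric claim law and a premium rate $c>\lambda\mathbb EY$ such that $N(q)\ge10^{-5}\lambda/q_0$ for every $q\in[q_0,2q_0]$. Moreover, every positive integer occurs as $N$ in some model with geometric claims and $c>\lambda\mathbb EY$.

**Theorem 4 (finiteness for all parameters).** We have $N<\infty$ for all $c,\lambda,q>0$ in each of the following cases.

- **(a)** $S$ is real-analytic on $[0,\infty)$, including at $0$.
- **(b)** $S$ extends holomorphically to a sector $|\arg x|<\vartheta$ with $\pi/2<\vartheta\le\pi$, and $S(x)=Q(x)+\gamma x^\alpha+o(|x|^\alpha)$ as $x\to0$ in the sector. Here $Q$ is a real polynomial, $\gamma\ne0$ is real, and $\alpha>0$ is not an integer.

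This covers every finite mixture of phase-type, Gamma, Weibull and Lomax (Pareto II) laws. Indeed, such a tail is holomorphic off $(-\infty,0]$, and near $0$ it is a convergent series of powers with a discrete set of exponents. Either all its non-integer powers have zero coefficient, giving (a), or there is a first one that does not, giving (b). Corollary 9 shows that $N$ is nevertheless unbounded over Erlang mixtures.

### 1.4 Method

The starting point is the key idea of Miao [13]. Payments before the next claim are separated from later decisions. This leaves a deterministic path problem whose reward is additive over layers of capital. For exponential claims, Miao orders the layers by concavity and obtains a single barrier.

For general claims concavity fails, but layers can still be exchanged between two paths, by taking their pointwise maximum and minimum. This is a lattice argument in the sense of Topkis [16]. We use it to compare two discount rates. The result is a one-sided Lipschitz bound on how barriers move with $q$, from which Theorem 2 follows.

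For Theorem 1 we reverse the same reduction: we prescribe the loss from staying at each surplus level and solve for the claim law. Theorem 3 uses a nearly critical premium, as do the counterexamples in [13].

## 2. The first-claim reduction

Put
$$r=\lambda+q,\qquad \beta=r/c,\qquad k=q+\lambda S,\qquad Jf(x)=\int_{(0,x]}f(x-u)\,G(du).$$
Let $\mathcal F$ be the set of Borel functions $f$ on $[0,\infty)$ with $f-\mathrm{id}$ bounded. It is complete in the uniform distance. For $f\in\mathcal F$ define
$$H_f=\lambda Jf-r\,\mathrm{id},\qquad M_f=r(f-\mathrm{id})-c,\qquad z_f=M_f-H_f=rf-\lambda Jf-c .$$
Fubini's theorem gives
$$H_f(x)=\lambda J(f-\mathrm{id})(x)-\int_0^xk. \tag{1}$$
Thus $H_f$ is bounded above and tends to $-\infty$. If $f$ is locally Lipschitz, then $H_f$ is right-continuous and
$$z_f(x)=f(0)k(x)+\int_0^xk(x-u)f'(u)\,du-c. \tag{2}$$

A *path from $x$* is a right-continuous function $y:[0,\infty)\to[0,\infty)$ such that $y_0\le x$ and $y_s-cs$ is nonincreasing. It describes the surplus before the first claim, under the payments $\ell_s=x+cs-y_s$. Define
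$$
\begin{aligned}
Tf(x)&=\sup_y\Big\{\int_{[0,\infty)}e^{-rs}d\ell_s+\int_0^\infty\lambda e^{-rs}Jf(y_s)\,ds\Big\}\\
&=x+\frac cr+\sup_y\int_0^\infty e^{-rs}H_f(y_s)\,ds .
\end{aligned}\tag{3}
$$
The second line follows by integration by parts. The map $T$ is a contraction of $\mathcal F$ with ratio $\lambda/r$.

We have $x\le V(x)\le x+c/q$. Waiting for time $h/c$ gives $V(x)\le V(x+h)\le e^{\beta h}V(x)$, so $V$ is locally Lipschitz. The dynamic programming principle at the first claim states that $V=TV$; compare [2, Proposition 3.1] and [13, Proposition 3.1]. It needs no assumption on $G$. One inequality follows by conditioning on the first claim. For the other, pay down to a fine grid after that claim and continue nearly optimally.

So $V$ is the unique fixed point of $T$. By (3), $V-\mathrm{id}$ is nondecreasing and at least $c/r$. We drop the subscript when $f=V$. Then
$$M(x)=\sup_y\int_0^\infty re^{-rs}H(y_s)\,ds .$$
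The constant path shows that $z\ge0$. Since $JV$ is nondecreasing and right-continuous, $H$ is upper semicontinuous. Hence
$$Z=\{x\ge0:z(x)=0\}$$
is closed. From (2), $V'\ge1$ and $V(0)k\ge cq/r$, we get
$$\int_0^bk\le\frac{c\lambda}r\qquad(b\in Z). \tag{4}$$
In particular $Z$ is compact.

**A path inequality.** Let $f\in\mathcal F$ be locally Lipschitz. Let $W$ be bounded and locally Lipschitz, with $0\le W'\le\beta(W-H_f)$ a.e. Then for every path from $x$,
$$t\mapsto\int_0^tre^{-rs}H_f(y_s)\,ds+e^{-rt}W(y_t)\quad\text{is nonincreasing and at most }W(x). \tag{5}$$
To see this, note that $W(y_{s+h})\le W(y_s+ch)$. So $m(s)=W(y_s)$ is locally a linear function plus a nonincreasing one. By right-continuity of $H_f$, the upper right derivative of $W$ is at most $\beta(W-H_f)$ everywhere. Therefore $dm(s)\le r\,(m(s)-H_f(y_s))\,ds$, which gives (5).

The next two lemmas are essentially the classical theory of [9, 3, 14]. We include proofs valid for every claim law.

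**Lemma 5 (verification).** Let $f\in\mathcal F$ be locally Lipschitz and let $(A,C)$ be a band structure. Suppose that $z_f\ge0$, that $z_f=0$ on $A$, and that $f'=1+z_f\mathbf 1_C/c$ a.e. Then $f=V$ and $(A,C)$ is optimal.

*Proof.* Since $M_f'=\beta z_f\mathbf 1_C$ a.e., (5) applies with $W=M_f$. Equality holds along the path prescribed by $(A,C)$. Hence $Tf=f$, so $f=V$. Also, $f$ is fixed by the contraction obtained by inserting that path into (3). The unique fixed point of this contraction is the payoff of $(A,C)$. ∎

**Lemma 6 (structure).**

1. There is an optimal band structure with barrier set $Z$. Hence $N\le\#Z$.
2. Every optimal $(A,C)$ satisfies $A\subset Z$ and $V'=1+z\mathbf 1_C/c$ a.e. In particular $0\le M'\le\beta(M-H)$ a.e.
3. If an optimal $(A,C)$ has $m$ proper gaps on which $z>0$, then $N\ge m+1$.

*Proof.* The path $y_s=(x+cs)\wedge b$ has reward
$$\Phi(x,b)=\int_x^\infty\beta e^{-\beta(u-x)}H(u\wedge b)\,du .$$
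Let $b^*$ maximize $H$. Values $b>b^*$ do no better than $b^*$, and $\Phi$ is upper semicontinuous in $b$. So $W(x)=\max_b\Phi(x,b)$ is attained, bounded and Lipschitz. Moreover $W(x)\ge\Phi(x,x)=H(x)$.

Suppose that $W$ is differentiable at $x>0$, that $H$ is continuous there, and that $b$ is a maximizer. Then $W'(x)=\partial_x\Phi(x,b)$. This equals $0$ if $b\le x$, and $\beta(W-H)(x)$ if $b>x$. Thus (5) applies and gives $M\le W$. Hence $M=W$.

Now let $b$ be any maximizer at any $x$. There are two cases.

- If $b\le x$, then $H(b)=M(x)\ge M(b)\ge H(b)$. So $b\in Z$, and $M$ is constant on $[b,x]$.
- If $b>x$, integrating $M'\le\beta(M-H)$ gives $M(x)\ge\Phi(x,b)+e^{-\beta(b-x)}z(b)$. So $b\in Z$, and $M'=\beta z$ a.e. on $(x,b)$.

In particular $Z\neq\emptyset$. Below $\min Z$ only the second case can occur, and above $\max Z$ only the first. Within a gap of $Z$ we have $z>0$, so a point of the second kind cannot lie strictly left of a point of the first kind. This defines a split point in each gap. Finally, $M'=0$ a.e. on $Z$, because $0\le M'\le\beta z$. Lemma 5 now proves part 1.

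If $(A,C)$ is optimal, the barrier to which it leads from $x$ maximizes $\Phi(x,\cdot)$. The two cases above then prove part 2.

For part 3, let $(A',C')$ be optimal, and let $(b,b')$ be one of the given gaps, with split point $a$. By part 2, $A'$ misses $(b,b')$, and $C'\cap(b,b')=(a,b')$ up to a null set. So $a$ is the split point of a gap of $A'$. Hence $A'$ has at least $m$ gaps. ∎

## 3. Proof of Theorem 2

Fix $G,c,\lambda$. Let $q<\tilde q$ and $\varepsilon=\tilde q-q$. A tilde marks objects associated with $\tilde q$.

**Lemma 7.** The function $V-\tilde V$ is nonnegative and nondecreasing.

*Proof.* Apply (5) with $W=M$, divide by $r$, and integrate against $\varepsilon e^{-\varepsilon t}dt$. Along an optimal path the function in (5) is constant. Therefore
$$V(x)=x+\frac cr+\sup_y\int_0^\infty e^{-\tilde rs}K(y_s)\,ds,\qquad K=H+\frac\varepsilon rM. \tag{6}$$

Let $\mathcal K$ consist of those $f\in\mathcal F$ for which $V-f$ is nonnegative and nondecreasing. This set is closed and contains $V$. Since $\tilde T$ is a contraction with fixed point $\tilde V$, it suffices to show that $\tilde T\mathcal K\subset\mathcal K$.

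Take $f\in\mathcal K$. The first line of (3) gives $\tilde Tf\le\tilde TV\le TV=V$. Next,
$$K-\tilde H_f=\lambda J(V-f)+\varepsilon\,(\mathrm{id}+M/r)$$
is nondecreasing. Let $x<x'$, let $y$ be a path from $x$, and let $w$ be a path from $x'$. Then $y\wedge w$ is a path from $x$, and $y\vee w$ is a path from $x'$. For every $s$,
$$K(y_s)+\tilde H_f(w_s)\le K(y_s\vee w_s)+\tilde H_f(y_s\wedge w_s).$$
Integrate against $e^{-\tilde rs}ds$ and take suprema over $y$ and $w$. By (3) and (6),
$$V(x)+\tilde Tf(x')\le V(x')+\tilde Tf(x).$$
So $V-\tilde Tf$ is nondecreasing. ∎

**Lemma 8.** If $b\in Z$, $\tilde b\in\tilde Z$ and $b<\tilde b$, then
$$\tilde q-q\le\frac{\lambda+q}c\int_b^{\tilde b}(\tilde q+\lambda S).$$

*Proof.* Put $d=\tilde b-b$, $\kappa=\int_b^{\tilde b}k$ and $\tilde\kappa=\int_b^{\tilde b}\tilde k=\kappa+\varepsilon d$.

We have $\tilde H(\tilde b)=\tilde M(\tilde b)\ge\tilde M(b)\ge\tilde H(b)$. By Lemma 7, the function $H-\tilde H-\varepsilon\,\mathrm{id}=\lambda J(V-\tilde V)$ is nondecreasing. Since $H(b)=M(b)$, it follows that
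$$\varepsilon d\le H(\tilde b)-H(b)\le M(\tilde b)-M(b).$$

By (1), $H\ge H(b)-\kappa=M(b)-\kappa$ on $[b,\tilde b]$. So $u=M-M(b)+\kappa$ satisfies $u'\le\beta(M-H)\le\beta u$ a.e. there, with $u(b)=\kappa$. Thus $\tilde\kappa\le u(\tilde b)\le\kappa e^{\beta d}$, and
$$\varepsilon d=\tilde\kappa-\kappa\le\tilde\kappa(1-e^{-\beta d})\le\beta d\,\tilde\kappa .$$
Divide by $d$. ∎

*Proof of Theorem 2.* The count is a version of Banach's indicatrix argument. Let
$$\Gamma=\{(q,b):q_0\le q\le2q_0,\ b\in Z_q\},\qquad \Lambda(b)=\frac{4(\lambda+q_0)}c\int_0^b(q_0+\lambda S).$$
Define $L$ by $\Lambda(L)=4\lambda$. By (4), every point of $\Gamma$ has $b\le L$.

For two points of $\Gamma$ with $b<\tilde b$, we have $\tilde q-q\le\Lambda(\tilde b)-\Lambda(b)$. This is trivial if $\tilde q\le q$, and follows from Lemma 8 otherwise. So $\phi(q,b)=\Lambda(b)-q$ satisfies, on $\Gamma$,
$$b<\tilde b\ \Longrightarrow\ \phi(q,b)\le\phi(\tilde q,\tilde b).$$
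Its values lie in an interval of length $q_0+4\lambda$.

Partition $[0,L]$ into $n$ disjoint intervals $I_j$ of equal length, and let $\Gamma_j$ be the part of $\Gamma$ with $b\in I_j$. The sets $\phi(\Gamma_j)$ are ordered, so their diameters sum to at most $q_0+4\lambda$.

Let $E_j$ be the closed convex hull of the projection of $\Gamma_j$ onto the $q$-axis. Since $q=\Lambda(b)-\phi(q,b)$,
$$\sum_j|E_j|\le\sum_j\big(|\Lambda(I_j)|+\operatorname{diam}\phi(\Gamma_j)\big)\le q_0+8\lambda .$$
The Borel function $N_n=\sum_j\mathbf 1_{E_j}$ is, at $q$, at least the number of intervals $I_j$ that meet $Z_q$. Hence $N(q)\le\#Z_q\le\liminf_nN_n(q)$. Fatou's lemma completes the proof. ∎

## 4. Infinitely many bands

### 4.1 Proof of Theorem 1

Let $k_0(x)=re^{-\beta x}$. The construction perturbs the identity
$$k_0(x)/\beta+\int_0^xk_0=c. \tag{7}$$
By (2), this says that the kernel $k_0$ makes $z_f$ vanish identically for $f(x)=x+1/\beta$. Fix $L$ with $\max A<L<\beta^{-1}\log(r/q)$.

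**Step 1: a base law.** Choose a smooth function $\omega$ that vanishes on $[0,L]$ and has $\omega''>0$ on $(L,\infty)$. Put
$$\bar g(x)=\frac{r\beta}\lambda e^{-\beta x-t\omega(x)} .$$
As $t$ increases from $0$ to $\infty$, the total mass decreases continuously from $r/\lambda>1$ to $(r/\lambda)(1-e^{-\beta L})<1$. Choose $t>0$ so that $\bar g$ is a probability density, and let $\bar S$ be its tail.

The function $-\bar g'/\bar g$ is nondecreasing and not eventually constant. Therefore
$$\bar g/\bar S>-\bar g'/\bar g\ge\beta .$$
It follows that $\bar g'<0$, that $(\bar g/\bar S)'>0$, and that the mean is less than $1/\beta<c/\lambda$. The kernel $\bar k=q+\lambda\bar S$ equals $k_0$ on $[0,L]$ and exceeds it on $(L,\infty)$.

**Step 2: prescribing the zero set.** We construct a bounded Lipschitz function $\zeta\ge0$ with zero set $A$ such that
$$\zeta'+\beta\zeta\,(1-\mathbf 1_C)=\chi\quad\text{a.e.}, \tag{8}$$
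where $\chi$ is smooth and vanishes at $0$ with all its derivatives.

For each component $I$ of $[0,\infty)\setminus A$, choose a smooth function $w_I\ge0$ that is positive exactly on $I$. We require it and each of its derivatives to be bounded and to vanish at those endpoints of $I$ that lie in $A$. If $I=[0,\min A)$, take $w_I$ constant near $0$.

- If $I$ is a proper gap with split point $a$, take $w_I$ constant near $a$ and put $\zeta_I=w_Ie^{\beta(a-x)^+}$. Then (8) holds for $\zeta_I$ with $\chi_I=w_I'e^{\beta(a-x)^+}$, which is smooth.
- Otherwise put $\zeta_I=w_I$. Then (8) holds for $\zeta_I$ with $\chi_I=w_I'$ or $\chi_I=w_I'+\beta w_I$.

Set $\zeta=\sum_I\epsilon_I\zeta_I$. Choose the weights $\epsilon_I>0$ so small that this series converges in Lipschitz norm and $\chi=\sum_I\epsilon_I\chi_I$ converges in every $C^m$ norm.

**Step 3: solving for the claim law.** For $0<\eta\le1$, define $f\in\mathcal F$ by
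$$f(0)=\frac{c+\eta\zeta(0)}r,\qquad f'=1+\frac{\eta\zeta\mathbf 1_C}c .$$
Write
$$\mathcal Uh(x)=f(0)h(x)+\int_0^xh(x-u)f'(u)\,du,$$
so that (2) reads $z_f=\mathcal Uk-c$.

Put $\psi=c+\eta\zeta-\mathcal Uk_0$. Then $\psi(0)=0$. Since $(\mathcal Uk_0)'+\beta\,\mathcal Uk_0=rf'$, equation (8) gives $\psi'+\beta\psi=\eta\chi$. Hence
$$\psi(x)=\eta\int_0^xe^{-\beta(x-u)}\chi(u)\,du .$$
This function is smooth and vanishes at $0$ with all its derivatives.

On $[0,L+2]$, the Volterra equation $\mathcal Uh=\psi$ has the solution $h=\psi/f(0)+\varrho*\psi$. The resolvent $\varrho$ is given by the Neumann series and is bounded uniformly in $\eta$. All derivatives can be placed on $\psi$. So $h$ is smooth, $h(0)=0$, and $\|h\|_{C^2}=O(\eta)$.

Let $\theta$ be a smooth cutoff equal to $1$ on $[0,L+1]$ and supported in $[0,L+2)$. Put
$$k=\bar k+\theta h,\qquad S=(k-q)/\lambda .$$
The inequalities of Step 1 are strict, and the perturbation is compactly supported and small in $C^2$. So for small $\eta$, the function $S$ is the tail of a claim law with all the stated properties.

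**Step 4: verification.** On $[0,L+1]$ we have
$$z_f=\eta\zeta+\mathcal U(\bar k-k_0).$$
This equals $\eta\zeta$ on $[0,L]$ and is positive on $(L,L+1]$. For $x\ge L+1$, use $f(0)\ge1/\beta$, $f'\ge1$ and (7):
$$z_f(x)\ge\frac{(k-k_0)(x)}\beta+\int_0^x(k-k_0)\ge\int_0^{L+1}(\bar k-k_0)-O(\eta).$$
The error is uniform in $x$, so the right side is positive for small $\eta$.

Lemma 5 now shows that $f=V$ and that $(A,C)$ is optimal. Moreover $Z=A$. The remaining assertions follow from parts 2 and 3 of Lemma 6. ∎

**Corollary 9.** For any fixed $c,\lambda,q>0$, the number $N$ is unbounded over finite Erlang mixtures with $\lambda\mathbb EY<c$.

*Proof.* Take a law from Theorem 1 with $m$ proper gaps. Finite Erlang mixtures approximate it weakly with convergence of means: first discretize the law, then replace each atom by a concentrated Erlang law with the same mean. Their tails $S_i$ converge to the continuous tail $S$ uniformly and in $L^1$.

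Since $V'$ is bounded, (2) gives $J_iV\to JV$ uniformly. The contraction property then gives $V_i\to V$ and $z_i\to z$ uniformly.

Let $[a-\delta,a+\delta]$ lie inside a proper gap with split point $a$. For large $i$ we have $z_i>0$ on this interval. Let $(Z_i,C_i)$ be the structure from Lemma 6, so that $V_i'=1+z_i\mathbf 1_{C_i}/c$ a.e. Convergence of the increments of $V_i$ forces $C_i$ to omit part of $(a-\delta,a)$ and to meet $(a,a+\delta)$. So the interval contains the split point of a proper gap of $Z_i$. Lemma 6 gives $N_i\ge m+1$. ∎

### 4.2 An explicit example

**Proposition 10.** Let $c=1$ and $\lambda=q=\frac12$. Put
$$t_j=\frac3{4^{j+1}+4},\qquad b_n=\sum_{j=0}^{n-1}\Big(t_j-\frac{t_j^2}{10}\Big),\qquad \mathbb P(Y=b_n)=\frac3{4^n}\quad(n\ge1).$$
Then $Z=\{0,b_1,b_2,\dots\}\cup\{b_\infty\}$, where $b_\infty=\lim b_n$. Every gap is proper, and $N=\infty$.

*Proof.* Here $r=\beta=1$. On $[b_j,b_{j+1})$ the kernel $k$ equals $\kappa_j=(1+4^{-j})/2$, and $\kappa_j-\kappa_{j+1}=\kappa_jt_j$. The length $d_j=t_j-t_j^2/10$ of this interval satisfies $d_j<t_j<e^{d_j}-1$.

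For $a_j\in[b_j,b_{j+1}]$, solve on $[b_j,b_{j+1})$
$$\zeta'=\kappa_j+\zeta\mathbf 1_{(a_j,b_{j+1})},\qquad\zeta(b_j)=0 .$$
As $a_j$ moves from $b_{j+1}$ to $b_j$, the value $\zeta(b_{j+1}-)$ moves continuously from $\kappa_jd_j$ to $\kappa_j(e^{d_j}-1)$. Choose an interior $a_j$ with $\zeta(b_{j+1}-)=\kappa_jt_j$.

Put $C=\bigcup_j(a_j,b_{j+1})$, $v=\zeta\mathbf 1_C$ and $f(x)=1+x+\int_0^xv$. The integral of $v$ over the $j$th gap is $\kappa_jt_j^2/10$, so $\int v<0.03$. By (2),
$$z_f(x)=\Big[k(x)-1+\int_0^x(k+v)\Big]-\frac12\int_0^x\big(1-S(x-u)\big)v(u)\,du .$$
The bracket equals $\zeta$ on $[0,b_\infty)$, because the two have the same initial value, derivative and jumps. On $[b_\infty,\infty)$ it equals $(x-b_\infty)/2$.

The last integral is less than $0.03$, and it vanishes for $x\le a_0+b_1$. Since $\zeta(x)\ge x$ on $[0,b_1)$, we have $(b_1^2-a_0^2)/2\le t_0^2/10$, which gives $a_0>0.3$. Also $b_\infty-b_1<1/4$. Hence $a_0+b_1>b_\infty+0.05$.

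So $z_f\ge0$, its zero set is as stated, and $z_f=\zeta$ on $C$. Lemmas 5 and 6 finish the proof. ∎

This example satisfies the net-profit condition, since $Y<1$.

## 5. Proof of Theorem 3

Let $\mathbb P(Y=i)=(1-\rho)\rho^{i-1}$ for $i\ge1$, with mean $\mu=1/(1-\rho)$. Define
$$\Delta_j=\frac{c\lambda}{\mu r^2}\Big(1-\frac q{\mu r}\Big)^j,\qquad n=\min\{j\ge0:\Delta_j\le1\}.$$

**Proposition 11.** Suppose that
$$(e^\beta-1)\rho^{-n}\le\frac12,\qquad\Delta_0-1<\frac{\lambda\rho^n}{4c}. \tag{9}$$
Then a band strategy with barriers $0,1,\dots,n$ is optimal, and $N=n+1$.

*Proof.* We construct $f(x)=c/r+x+\int_0^xv$ one unit interval at a time, keeping $0\le v\le e^\beta-1$ and setting $v=0$ beyond $n$. Note that $z_f(0)=0$.

On $(j,j+1)$ we have $z_f'=rv+p$ a.e., where
$$p(x)=q+\lambda\rho^j-\lambda(1-\rho)\sum_{i=1}^j\rho^{i-1}v(x-i).$$
This depends only on the earlier intervals. Only indices $i>j-n$ contribute to the sum, so the first condition in (9) gives
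$$\lambda\rho^j/2\le p\le r. \tag{10}$$
At the integers, the identity $Jf(j+1)=\rho Jf(j)+(1-\rho)f(j)$ gives
$$z_f(j+1)=\rho z_f(j)+r\big(f(j+1)-f(j)\big)-\frac{c-qf(j)}\mu . \tag{11}$$

The relations $z_f(j)=0$ and $c-qf(j)=\mu r\Delta_j$ hold for $j=0$. Suppose they hold for some $j<n$. For $a\in[j,j+1]$, solve
$$z_f'=p+\beta z_f\mathbf 1_{(a,j+1)}$$
on $[j,j+1)$, and put $v=z_f\mathbf 1_{(a,j+1)}/c$ there. By (10), $0<z_f\le c(e^\beta-1)$ on $(j,j+1)$, so the bound on $v$ is preserved.

The integral $\int_j^{j+1}v$ is continuous in $a$. It vanishes at $a=j+1$. At $a=j$ it is at least $\lambda\rho^j/(4c)$, which exceeds $\Delta_j-1>0$. So some interior $a$ gives $f(j+1)-f(j)=\Delta_j$. By (11) and the definition of $\Delta_{j+1}$, both relations then hold for $j+1$.

For $j\ge n$, equation (11) gives $z_f(j+1)\ge\rho z_f(j)+r(1-\Delta_n)\ge0$. By (10), $z_f$ increases between integers. Thus $z_f\ge0$ everywhere and Lemma 5 applies. The $n$ gaps are proper and $z>0$ on them, so Lemma 6 gives $N=n+1$. ∎

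*Proof of Theorem 3.* Rescale time so that $\lambda=1$. Take
$$\mu=10^{-4}/q_0\ge10^4,\qquad c=\mu(1+3q_0)^2 .$$
For $q\in[q_0,2q_0]$ we have $\Delta_0=(1+3q_0)^2/(1+q)^2$, and
$$q_0\le\log\Delta_0\le4q_0,\qquad\frac{0.99\,q_0}\mu\le-\log\Big(1-\frac q{\mu r}\Big)\le\frac{3q_0}\mu .$$
Hence $\mu/3\le n\le4.1\mu$, and $\rho^{-n}\le e^{n/(\mu-1)}<70$. Also $\beta\le1/\mu\le10^{-4}$, and
$$\Delta_0-1\le5q_0=\frac{1}{2000\mu}<\frac1{300\mu}<\frac{\rho^n}{4c}.$$
So (9) holds, and $N(q)>\mu/3>10^{-5}/q_0$.

Finally, fix $q=q_0$ and decrease $c$ continuously to $\mu r^2>\mu$. The conditions (9) continue to hold, while $n$ passes through every integer down to $0$. Since $q_0$ can be arbitrarily small, every positive integer occurs as $N$. ∎

## 6. Proof of Theorem 4

By Lemma 6 and compactness, it suffices to show that each $b\in Z$ is isolated.

Put $B=V(0)>0$ and $v=z\mathbf 1_C/c$, with $C$ from Lemma 6. Thus $0\le v\le z/c$. By (2),
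$$z(x)=E(x)+\int_0^xk(x-u)v(u)\,du,\qquad E(x)=Bk(x)+\int_0^xk-c .$$
For $x\ge b$ we write this as
$$z(x)=P(x)+\int_b^xk(x-u)v(u)\,du,\qquad P(x)=E(x)+\int_0^bk(x-u)v(u)\,du. \tag{12}$$

### Case (a)

Extend $k$ analytically to $(-\delta,\infty)$ for some $\delta>0$. Then $P$ is analytic on $(b-\delta,\infty)$, and (12) holds for all $x\ge0$ in that interval.

Since $P(x)\ge qx-c$ for $x\ge b$, the function $P$ is not identically zero. Its zero at $b$ therefore has some finite order $m$.

Gronwall's inequality, applied to (12) on each side of $b$, gives $z(x)=O(|x-b|^m)$. Substituting this back gives $z(x)=P(x)+O(|x-b|^{m+1})$. So $b$ is an isolated zero of $z$.

### Case (b)

Fix $L>\max Z$. Cauchy's estimates on discs of radius $x/2$ give
$$|k^{(j)}(x)|\le C_jx^{-j}\qquad(0<x\le L,\ j\ge0). \tag{13}$$

**A high derivative has constant sign.** We use the contour estimate of singularity analysis [8]. Put $\Omega(x)=S(x)-Q(x)-\gamma x^\alpha$, and choose $\theta\in(\pi/2,\vartheta)$. Apply Cauchy's formula on the boundary of $\{|w|\le3L,\ |\arg w|\le\theta\}$.

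On the two rays, $|w-x|\ge x+\delta|w|$ with $\delta=-\cos\theta>0$. Also $|\Omega(w)|\le\epsilon(|w|)|w|^\alpha$ there, where $\epsilon$ is bounded and nondecreasing, with $\epsilon(0+)=0$. Substituting $|w|=xu/n$ gives, for $0<x\le L$,
$$\frac{|\Omega^{(n)}(x)|}{n!}\le\frac{x^{\alpha-n}}{\pi n^{\alpha+1}}\int_0^\infty\frac{\epsilon(Lu/n)\,u^\alpha}{(1+\delta u/n)^{n+1}}\,du+O\big((2L)^{-n}\big).$$
By dominated convergence, the right side is $o(x^{\alpha-n}n^{-\alpha-1})$ as $n\to\infty$, uniformly in $x$. Since $\alpha$ is not an integer, $|\binom\alpha n|\asymp n^{-\alpha-1}$. Hence, uniformly on $(0,L]$,
$$k^{(n)}(x)=\lambda\gamma\,n!\binom\alpha nx^{\alpha-n}\,(1+o(1)).$$

We can therefore fix $n\ge2$ such that $k^{(n)}$ has a constant strict sign on $(0,L]$ and $|k^{(n-1)}|<B|k^{(n)}|$ there. Then $E^{(n)}=Bk^{(n)}+k^{(n-1)}$ has the same strict sign.

**No accumulation from the right.** Since $v\ge0$, the derivative $P^{(n)}$ does not vanish on $(b,L)$. By Rolle's theorem, $P$ has finitely many zeros there. So it has a constant strict sign on some interval $(b,b')$.

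If this sign were negative, (12) would give $0\le z(x)\le\beta\int_b^xz$ on that interval. Gronwall's inequality would then give $z=v=0$ there, and hence $P=0$, a contradiction. Thus $z\ge P>0$ on $(b,b')$.

**No accumulation from the left.** Suppose that $b>0$ and that $z(b-t_i)=0$ for a sequence of positive numbers $t_i\to0$. We prove by induction that, for every $m\ge0$,
$$v(b-u)=O(u^{m-1/2})\qquad(u\downarrow0). \tag{14}$$
This holds for $m=0$ because $v$ is bounded.

Assume (14) for some $m$. By (13), the numbers
$$\xi_j=E^{(j)}(b)+\int_0^bk^{(j)}(u)\,v(b-u)\,du,\qquad0\le j\le m,$$
are well defined. We claim that
$$z(b-t)=E(b-t)+\int_t^bk(u-t)v(b-u)\,du=\sum_{j=0}^m\frac{(-t)^j}{j!}\xi_j+O(t^{m+1/2}). \tag{15}$$
Indeed, the range $u\le2t$ contributes $O(t^{m+1/2})$ to each term in which an integral occurs. For $u>2t$, the Taylor remainder of $k(u-t)$ is $O(t^{m+1}u^{-m-1})$ by (13). Its contribution is
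$$O\Big(t^{m+1}\int_{2t}^bu^{-3/2}\,du\Big)=O(t^{m+1/2}).$$
Since $E$ is smooth near $b$, this proves (15).

Evaluating (15) along $t_i$ forces $\xi_0=\dots=\xi_m=0$. Then $v(b-t)\le z(b-t)/c=O(t^{m+1/2})$, which is (14) for $m+1$.

Thus every $\xi_j$ vanishes. But $\xi_n\neq0$, because $E^{(n)}$ and $k^{(n)}$ have the same strict sign and $v\ge0$. This contradiction shows that $b$ is isolated. ∎

**Scope.** Theorem 4 does not cover laws such as the lognormal. For these we obtain finiteness only for almost every $q$, from Theorem 2. Models with a Brownian component are not treated here.
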